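\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Capillary waves on fluid sheets]{Capillary waves on fluid sheets and spectral curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{76B45, 35R35, 37K10, 53A04}

\begin{abstract}
We study steady irrotational capillary waves on a plane sheet of fluid with two free surfaces. We show that every such wave, whether periodic or not and of any amplitude, has spectral genus at most two. The free boundary problem is equivalent to an explicit integrable ordinary differential equation with an algebraic condition at one point of each surface. The bound is sharp: for every Weber number greater than $1$ we give exact solutions in terms of theta functions of two variables, and these include all waves of small amplitude. Among them are quasi-periodic waves and periodic waves whose only symmetries are translations. We also determine all solitary waves and find that none is embedded.
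\end{abstract}

\maketitle

\section{Introduction}

A sheet of liquid in air has two free surfaces, and in the absence of gravity its waves are driven by surface tension alone. Taylor \cite{T} found two linear modes. In the symmetric mode the surfaces are mirror images of each other, and in the antisymmetric mode they move together. After Crapper \cite{Cra} had discovered exact capillary waves on deep water, Kinnersley \cite{K} continued both modes to large amplitude by means of elliptic functions. Crowdy \cite{Cro} obtained related solutions on an annulus of fluid.

These are not all the steady waves. Blyth and Vanden-Broeck \cite{BV} computed branches of periodic waves which bifurcate from Kinnersley's symmetric family and are neither symmetric nor antisymmetric. To our knowledge no exact description of such waves has been given, and the problem of finding all steady waves on a sheet has remained open. More is known for a single free surface. Okamoto \cite{O} proved that Crapper's waves are unique under a positivity assumption. By \cite{IPTT} there are no solitary capillary waves over a flat bed, which is the case of a symmetric sheet. For gravity-capillary waves, spatially quasi-periodic solutions were investigated in \cite{BD} and computed in \cite{WZ}, but we know of no exact examples.

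The closest earlier results concern Serrin's overdetermined problem in the plane, which leads to boundary conditions of the same type. Cerezo, Fern\'andez and Mira \cite{CFM} showed that ring domains and periodic bands have finite spectral genus, without a bound on it; see \cite{KS} for the sinh-Gordon equation. Hauswirth and Mira \cite{HM} used isospectral deformations to prove that Serrin bands have genus at most one. Those bands have a mirror symmetry, which a general sheet lacks.

We start from the idea behind Heller's parametrization of constrained elastic curves \cite{H}. There the Schwarzian derivative of a curve is the Miura transform of its curvature. It is a Lam\'e potential, and the global geometry is read off from the monodromy of the associated linear equation. We apply this to the conformal map onto the fluid region, using a monodromy across the sheet instead of along it. By locating almost all parameters at which this monodromy is scalar, we show that the complexified curvature of the streamlines solves the equation which follows that of constrained elastic curves in the mKdV hierarchy (Theorem \ref{main}). No periodicity, symmetry or smallness is assumed, and the two sides may have different surface tensions and ambient pressures. For equal sides we then determine the solitary waves (Theorem \ref{solitary}) and construct explicit waves of genus two (Theorem \ref{theta} and Corollary \ref{quasi}).

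The boundary matrices and the monodromy between two boundaries go back to Sklyanin \cite{S}. Deducing a differential equation from the closing of almost all gaps is an idea from the theory of Hill's equation \cite{Ho}. The new ingredient is the phase introduced in section \ref{phase}, which bounds the number of open gaps although the spectral problem is not self-adjoint. We do not determine which of the large solutions of our differential equation are free of poles in the fluid, or which of them give embedded sheets.

\section{Steady waves on a fluid sheet}

Consider a steady irrotational plane flow of unit density between two free streamlines. We use its complex potential $\zeta=x+iy$ as coordinate, ranging over the strip $S=\{|y|\le h\}$. For the position $z(\zeta)$ we write
$$z'=e^{\Phi},\qquad \Phi=\omega+i\theta .$$
The speed is $e^{-\omega}$, and the streamlines have tangent angle $\theta$ and curvature $e^{-\omega}\theta_x$. If $\gamma_\pm>0$ are the surface tensions, Bernoulli's law reads
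$$\tfrac12e^{-2\omega}\mp\gamma_\pm e^{-\omega}\theta_x=\beta_\pm\qquad\text{on } y=\pm h,$$
where the constants $\beta_\pm$ differ by the jump of the ambient pressure. We assume $\beta_\pm>0$ and put $\beta_\pm=\frac12e^{-2d_\pm}$ and $2c_\pm=e^{-d_\pm}/\gamma_\pm$. Since $\theta_x=-\omega_y$, we obtain
\begin{equation}\label{bc}
\pm\,\omega_y=2c_\pm\sinh(\omega-d_\pm)\qquad\text{on } y=\pm h .
\end{equation}

\begin{Def}
A \emph{wave} is a bounded function $\omega\in C^1(S)$ which is harmonic in the interior and satisfies (\ref{bc}). It is \emph{embedded} if $z$ is injective. The sheet is \emph{balanced} if $c_+=c_-=c$ and $d_\pm=0$, and then $2ch$ is its \emph{Weber number}.
\end{Def}

By the local Schauder estimates for the Neumann problem, a wave is smooth on $S$ and all its derivatives are bounded.

\begin{Rem}
Boundedness of $\omega$ says that the speed stays away from $0$ and $\infty$. For periodic waves this is automatic, and fluid annuli are included by passing to the universal cover. If the two ambient pressures agree, the assumption $\beta_\pm>0$ is no restriction. Otherwise the outer normal derivative of $\omega$ would be uniformly negative on both sides, contradicting the divergence theorem on long rectangles.
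\end{Rem}

Let $\kappa=-i\Phi'$. On a streamline along which the speed is $1$, this holomorphic function is the curvature. In the normalization of \cite{H}, the Schwarzian derivative of $z$ is the Miura transform $q=\frac i2\kappa'+\frac14\kappa^2$. We write the equation $A''+(q-s^2)A=0$ as a system for $\Psi=(A,B)^t$:
\begin{equation}\label{lin}
\Psi'=U\Psi,\qquad U=s\,\sigma_1-\tfrac i2\kappa\,\sigma_3,\qquad s\in\C .
\end{equation}
Here $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The determinant of two solutions is constant. In particular, two solutions which tend to $0$ as $x\to-\infty$ are proportional.

For a matrix depending on $s$ we put $X^*(s)=\overline{X(\bar s)}$, without transposition. On the boundary lines we define
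$$K_\pm=s\pm ic_\pm J_\pm,\qquad J_\pm=\begin{pmatrix}0&e^{d_\pm-\omega}\\ e^{\omega-d_\pm}&0\end{pmatrix}.$$

\begin{Lem}\label{backlund}
Let $\Phi$ be holomorphic in $S$ and smooth up to the boundary, and let $\mathcal E_\pm=\theta_x\pm2c_\pm\sinh(\omega-d_\pm)$. Then $K_\pm^*K_\pm=\det K_\pm=s^2+c_\pm^2$ and
$$U^*K_\pm-K_\pm U-\partial_xK_\pm=is\,\mathcal E_\pm\,\sigma_3 .$$
\end{Lem}

\begin{proof}
We have $J_\pm^2=1$ and $U^*-U=i\theta_x\sigma_3$. Further, $\partial_xJ_\pm=-\omega_x\sigma_3J_\pm$ and $U^*J_\pm-J_\pm U=2s\sinh(\omega-d_\pm)\sigma_3-\omega_x\sigma_3J_\pm$.
\end{proof}

Now let $\omega$ be a wave, so that $\mathcal E_\pm=0$. If $s$ is real and $\Psi$ solves (\ref{lin}), then $\overline{K_\pm\Psi}$ solves (\ref{lin}) along the line $y=\pm h$ and extends to a solution $\rho_\pm\Psi$ on $S$. Each free surface thus gives an antilinear map $\rho_\pm$ of the space of solutions, with $\rho_\pm^2=s^2+c_\pm^2$.

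Let $T(x,s)\in SL(2,\C)$ be the transport matrix of (\ref{lin}) from $x-ih$ to $x+ih$. At the point $x-ih$ the linear map $\rho_-\rho_+$ has the matrix
$$M=K_-^*\,(T^*)^{-1}K_+\,T ,$$
which is entire in $s$. It solves $M'=[U,M]$, and we extend it to $S$ by this equation.

\begin{Def}
We call $M$ the \emph{monodromy} of the wave and denote its trace-free part by $N$.
\end{Def}

\begin{Lem}\label{mono}
The matrix $N$ has the following properties.
\begin{enumerate}
\item $N'=[U,N]$ and $N(-s)=\sigma_3N(s)\sigma_3$.
\item $|N|\le C(1+|s|^2)e^{4h|\Im s|}$ on $y=-h$. For $s$ in a bounded set, $N$ is bounded on $S$.
\item For real $s$ we have $N=\frac12(\rho_-\rho_+-\rho_+\rho_-)$, and $iN$ commutes with $\rho_\pm$.
\item $N(0)=0$ if and only if $d_+=d_-$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) follows from $U(-s)=\sigma_3U(s)\sigma_3$ and $K_\pm(-s)=-\sigma_3K_\pm(s)\sigma_3$. On vertical segments $\Psi_y=iU\Psi$, and the Hermitian part of $is\sigma_1$ has norm $|\Im s|$. Hence $|T^{\pm1}|\le Ce^{2h|\Im s|}$, which gives (2). Since $\rho_-\rho_+\rho_+\rho_-=\det M$, the adjugate of $M$ is $\rho_+\rho_-$. This gives the formula in (3), which shows that $N$ anticommutes with $\rho_\pm$.

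For $s=0$ the solutions are $(ae^{-\Phi/2},be^{\Phi/2})^t$ with constants $a,b$, and $\rho_\pm$ acts by $(a,b)\mapsto\mp ic_\pm(e^{d_\pm}\bar b,e^{-d_\pm}\bar a)$. Thus $M(0)$ is diagonal with entries $-c_+c_-e^{\pm(d_--d_+)}$, and (4) follows.
\end{proof}

\section{Capillary Waves and their Spectral Curves}

We fix a wave $\omega$. Our aim is to find so many real zeros of $N$ that only a polynomial of degree $5$ remains after dividing them out.

\subsection{The phase of a solution}\label{phase}

\begin{Def}
Let $s\ge0$. A solution $\Psi=(A,B)^t$ of (\ref{lin}) is \emph{admissible} if $G=AB$ has no zeros in $S$ and there are constants $\nu_\pm$ with
\begin{equation}\label{real}
K_\pm\Psi=\nu_\pm\overline\Psi\qquad\text{on } y=\pm h .
\end{equation}
\end{Def}

Condition (\ref{real}) means $\rho_\pm\Psi=\bar\nu_\pm\Psi$. Hence $|\nu_\pm|^2=s^2+c_\pm^2$, and Lemma \ref{mono} gives
\begin{equation}\label{eigen}
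N\Psi=i\,\Im(\nu_+\bar\nu_-)\,\Psi .
\end{equation}
Multiply the two rows of (\ref{real}) by $\bar B$ and $\bar A$ and add them. This yields
\begin{equation}\label{key}
\nu_\pm\overline G=s\,\Re(A\bar B)\pm\tfrac i2c_\pm\left(e^{\omega-d_\pm}|A|^2+e^{d_\pm-\omega}|B|^2\right)\qquad\text{on } y=\pm h .
\end{equation}
The imaginary part has a fixed sign. The argument of $\nu_\pm\overline G$ at $x\pm ih$ is therefore $\pm\chi_\pm(x)$, where $\chi_\pm$ is continuous and
\begin{equation}\label{chi}
0<\chi_\pm<\pi,\qquad|\cot\chi_\pm|\le s/c_\pm .
\end{equation}
By the Cauchy--Riemann equations, the increment of $\arg G$ from $x-ih$ to $x+ih$ is
\begin{equation}\label{delta}
\delta(x)=\frac{d}{dx}\int_{-h}^h\log|G(x+iy)|\,dy .
\end{equation}

\begin{Def}
The \emph{phase} of an admissible solution is $\varphi=\delta+\chi_++\chi_-$.
\end{Def}

The phase is a continuous choice of argument of the constant $\nu_+\bar\nu_-$. Hence it does not depend on $x$. It is also unchanged if $\Psi$ is multiplied by a constant.

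\begin{Lem}\label{harnack}
For every $s_0>0$ there is a constant $C$ such that $|\Psi|^2\le C|G|$ on $S$ for all admissible solutions with $0\le s\le s_0$.
\end{Lem}

\begin{proof}
Fix $x_0\in\R$ and normalize $|\Psi(x_0)|=1$. All constants below depend only on $\omega$ and $s_0$. On the rectangle $S\cap\{|x-x_0|\le1\}$, equation (\ref{lin}) bounds $|\Psi|^{\pm1}$, $|G|$ and $|G'|$ by a constant $C_1$. By (\ref{key}), $|G|$ has a positive lower bound on the horizontal sides, and therefore within a fixed distance from them. Harnack's inequality for the positive harmonic function $\log(2C_1/|G|)$ gives a lower bound on the rest of the segment $x=x_0$.
\end{proof}

\begin{Lem}\label{growth}
Let $\Psi$ be admissible with phase $\varphi\ge2\pi$.
\begin{enumerate}
\item $|\Psi|$ tends to $0$ as $x\to-\infty$ and to $\infty$ as $x\to+\infty$. In particular, $s$ determines $\varphi$, and it determines $\Psi$ up to a factor.
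\item If $Y\neq0$ is a bounded trace-free solution of $Y'=[U,Y]$, then $Y\Psi=\ell\Psi$ with a constant $\ell\ne0$.
\item If $\varphi\in\pi\Z$, then $N(\cdot,s)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (\ref{chi}), the function $\delta\ge2\pi-\chi_+-\chi_-$ has a positive lower bound. The integral in (\ref{delta}) therefore tends to $\pm\infty$ as $x\to\pm\infty$. By Lemma \ref{harnack} it differs from $4h\log|\Psi(x+iy)|$ by a bounded amount. This proves (1).

In (2), the solution $Y\Psi$ decays at $-\infty$, so $Y\Psi=\ell\Psi$. If $\ell=0$, then $Y$ acts on solutions as a nonzero multiple of $\Xi\mapsto\det(\Psi,\Xi)\Psi$. The matrix of this map at $\zeta$ has norm $|\Psi(\zeta)|^2$, which is unbounded. Hence $\ell\neq0$. Now (3) follows from (2) and (\ref{eigen}).
\end{proof}

\begin{Lem}\label{large}
For all large $s$ there is an admissible solution, with phase $4hs+O(1/s)$.
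\end{Lem}

\begin{proof}
For $t=(A-B)/(A+B)$ equation (\ref{lin}) becomes
$$t'=-2st-\tfrac i2\kappa(1-t^2),\qquad(\log(A+B))'=s-\tfrac i2\kappa t .$$
Let $s>L:=1+\sup|\kappa|$. On a horizontal line, the disc $|t|\le L/s$ is invariant as $x$ increases. Starting with $t=0$ at $x=-n$ and letting $n\to\infty$ along a subsequence, we obtain a solution which stays in the disc on the whole line. The corresponding $\Psi$ decays at $-\infty$ on this line, and hence uniformly in $S$. All lines therefore give the same $\Psi$ up to a factor, and $|t|\le L/s$ on $S$.

The solutions $\rho_\pm\Psi$ also decay at $-\infty$, so (\ref{real}) holds. The function $4G=(A+B)^2(1-t^2)$ has no zeros, and $\delta=4hs+O(1/s)$. The right hand side of (\ref{key}) is $s|A|^2(1+O(1/s))$, so $\chi_\pm=O(1/s)$.
\end{proof}

\subsection{The zeros of the monodromy}

\begin{Pro}\label{zeros}
There are distinct positive numbers $s_j=\frac{\pi j}{4h}+O(1/j)$, $j=2,3,\dots$, such that $N(\cdot,\pm s_j)=0$.
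\end{Pro}

\begin{proof}
Let $I$ be the set of $s>0$ for which there is an admissible solution of phase greater than $2\pi$. By Lemma \ref{growth} this phase is a function $\varphi(s)$ on $I$. By Lemma \ref{large} all large $s$ lie in $I$, and (\ref{eigen}) shows that $N$ does not vanish for all $s$.

We first prove that $I$ is open and that $\varphi$ is continuous. Let $s_0\in I$, with solution $\Psi_0$. Let $m\geq0$ be the order of vanishing of $N(\zeta,\cdot)$ at $s_0$, which does not depend on $\zeta$, and put
$$Y=iN/(s-s_0)^m .$$
By Lemma \ref{mono} and the maximum principle, $Y$ is bounded for $\zeta\in S$ and $|s-s_0|\le1$. Hence it is continuous in $s$ at $s_0$, uniformly in $\zeta$. For real $s$ it commutes with $\rho_\pm$, so its determinant, which is independent of $\zeta$, is real.

By Lemma \ref{growth} we have $Y(s_0)\Psi_0=\ell\Psi_0$ with $\ell\ne0$. Applying $\rho_+$ shows that $\ell$ is real. For real $s$ near $s_0$, the trace-free matrix $Y(s)$ thus has a simple real eigenvalue near $\ell$. Its eigenline is invariant under $\rho_\pm$, so it is spanned by a solution $\Psi_s$ satisfying (\ref{real}). As $s\to s_0$, the lines $\C\Psi_s(\zeta)$ converge to $\C\Psi_0(\zeta)$ uniformly on $S$. Lemma \ref{harnack}, applied to $\Psi_0$, now shows that $\Psi_s$ is admissible. Its phase, computed at $x=0$, tends to $\varphi(s_0)$.

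Let $(s_*,\infty)$ be the unbounded component of $I$, and normalize $|\Psi_s(0)|=1$. Along some sequence $s\downarrow s_*$ the solutions $\Psi_s$ and the constants $\nu_\pm$ converge. By Lemma \ref{harnack} the limit is admissible, and its phase is at least $2\pi$. For $s=0$ the function $G$ is constant and $\chi_\pm=\pi/2$, so the phase would be $\pi$. Therefore $s_*>0$. As $s_*\notin I$, the phase of the limit is exactly $2\pi$.

Put $s_2=s_*$. For $j\ge3$ let $s_j$ be the largest solution of $\varphi(s)=\pi j$ in $(s_*,\infty)$, which exists by the intermediate value theorem. The asymptotics follow from Lemma \ref{large}, and the vanishing of $N$ from Lemmas \ref{growth} and \ref{mono}.
\end{proof}

\subsection{The spectral curve}

For $P=u\sigma_1+v\sigma_2-iw\sigma_3$, the equation $P'=[U,P]$ reads
\begin{equation}\label{lax}
u'=-\kappa v,\qquad v'=\kappa u-2sw,\qquad w'=-2sv .
\end{equation}
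Suppose that $P$ is a polynomial of degree $5$ in $s$ with $P(-s)=\sigma_3P(s)\sigma_3$, so that $u,v$ are odd and $w$ is even. By (\ref{lax}) its leading coefficient is a constant multiple of $\sigma_1$. If this constant is $1$, comparison of coefficients gives
\begin{equation}\label{P}
\begin{split}
u&=s^5+\tfrac14\left(\tfrac12\kappa^2+\mu_1\right)s^3+\tfrac1{16}\left(\kappa\kappa''-\tfrac12\kappa'^2+\tfrac38\kappa^4+\tfrac12\mu_1\kappa^2+\mu_2\right)s,\\
w&=\tfrac12\kappa s^4+\tfrac18\left(\kappa''+\tfrac12\kappa^3+\mu_1\kappa\right)s^2-\tfrac1{32}\lambda,\qquad v=-\frac{w'}{2s},
\end{split}
\end{equation}
with constants $\mu_1,\mu_2,\lambda$. These expressions solve (\ref{lax}) if and only if
\begin{equation}\label{ode}
\kappa''''+\tfrac52\kappa^2\kappa''+\tfrac52\kappa\kappa'^2+\tfrac38\kappa^5+\mu_1\left(\kappa''+\tfrac12\kappa^3\right)+\mu_2\kappa+\lambda=0 .
\end{equation}
This is the stationary equation of the fifth order mKdV flow. Without its first four terms it is the equation of constrained elastic curves. For a solution, $-\det P=u^2+v^2-w^2$ is independent of $\zeta$, and in the variable $E=s^2$ it is a polynomial
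$$P_5(E)=E^5+\tfrac12\mu_1E^4+\tfrac1{16}(\mu_1^2+2\mu_2)E^3+\dots$$

\begin{Def}
The curve $\eta^2=P_5(E)$, which has genus at most two, is called the \emph{spectral curve}.
\end{Def}

\begin{The}\label{main}
Let $\Phi$ be holomorphic in $S$ and smooth up to the boundary, with bounded real part $\omega$. Then $\omega$ is a wave if and only if there are real constants $\mu_1,\mu_2,\lambda$ such that $\kappa=-i\Phi'$ solves (\ref{ode}) and the polynomial $P$ given by (\ref{P}) satisfies
\begin{equation}\label{refl}
K_\pm P=P^*K_\pm
\end{equation}
at the point $\zeta=\pm ih$. In that case (\ref{refl}) holds on the whole line $y=\pm h$. If $d_+=d_-$, one can take $\lambda=0$.
\end{The}

\begin{Rem}
Equation (\ref{ode}) is integrated on the spectral curve in the classical way, see \cite{GH}. Write $u-iv=s(E-E_1)(E-E_2)$ and $\eta_j=-iw|_{E=E_j}$. The points $(E_j,\eta_j)$ lie on the curve, and where $E_1\neq E_2$ and $\eta_1\eta_2\ne0$, equation (\ref{lax}) gives Jacobi's inversion problem
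$$\frac{dE_1}{\eta_1}+\frac{dE_2}{\eta_2}=0,\qquad\frac{E_1dE_1}{\eta_1}+\frac{E_2dE_2}{\eta_2}=2\,d\zeta .$$
The Schwarzian derivative is $q=-2(E_1+E_2)-\frac12\mu_1$. It takes the place of the Lam\'e potential of \cite{H}.
\end{Rem}

\begin{proof}
Let $\omega$ be a wave. With the numbers of Proposition \ref{zeros} define
$$\Pi(s)=\prod_{j\ge2}\left(1-s^2/s_j^2\right).$$
Put $t_j=\pi j/4h$, so that $s_j^2-t_j^2=O(1)$. On the circles $|s|=\pi(n+\frac12)/4h$ we have $\sum_j|t_j^2-s^2|^{-1}=O(n^{-1}\log n)$. Hence the quotient of $\Pi(s)$ and
$$\prod_{j\ge2}\left(1-s^2/t_j^2\right)=\frac{\sin4hs}{4hs\,(1-s^2/t_1^2)}$$
tends to a nonzero constant on these circles as $n\to\infty$. Thus $|\Pi(s)|$ is comparable to $|s|^{-3}e^{4h|\Im s|}$ there.

The function $iN/\Pi$ is entire in $s$. On the line $y=-h$ it is $O(|s|^5)$ on our circles by Lemma \ref{mono}, so it is a polynomial of degree at most $5$. Its Taylor coefficients are holomorphic in $\zeta$, so the same holds on all of $S$. At the positive real points of the circles, (\ref{eigen}) and Lemma \ref{large} show that it has a real eigenvalue of size comparable to $s^5$. Its degree is therefore $5$, and its leading coefficient is a real multiple of $\sigma_1$. Let $P$ be the real multiple of $iN/\Pi$ with leading coefficient $\sigma_1$. Then (\ref{P}) and (\ref{ode}) hold.

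For real $s$ the matrix $P$ commutes with $\rho_\pm$. This is (\ref{refl}), and it extends to all $s$. It follows that $P_5$ has real coefficients, so $\mu_1$ and $\mu_2$ are real. At $s=0$, equation (\ref{refl}) says that $\lambda$ is real. If $d_+=d_-$, then $P(0)=0$ by Lemma \ref{mono}, so $\lambda=0$.

Conversely, assume (\ref{ode}) and put $Z=K_\pm P-P^*K_\pm$ on the line $y=\pm h$. Lemma \ref{backlund} gives
$$\partial_xZ=U^*Z-ZU-is\,\mathcal E_\pm\,(\sigma_3P-P^*\sigma_3).$$
The coefficient of $s^5$ in $Z$ is $-i\mathcal E_\pm\sigma_3$. The coefficients of $Z$ therefore satisfy a homogeneous linear system of ordinary differential equations. If they vanish at $x=0$, they vanish for all $x$, and so does $\mathcal E_\pm$.
\end{proof}

\subsection{Solitary waves}

From now on the sheet is balanced.

\begin{The}\label{solitary}
A wave $\omega\not\equiv0$ which tends to $0$, uniformly in $y$, at one end of the strip exists if and only if $2ch<1$. Up to translation and the sign of $\omega$ it is given by
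$$z'=\left(\frac{1+ie^{m\zeta}}{1-ie^{m\zeta}}\right)^2,\qquad m\cot mh=2c,\qquad0<mh<\frac\pi2 .$$
This wave is not embedded.
\end{The}

\begin{proof}
After a reflection we may assume that $\omega\to0$ as $x\to-\infty$. By interpolation all derivatives of $\omega$ tend to $0$ as well. We use the polynomial $P$ constructed in the last proof. As $x\to-\infty$ we have $M\to(s+ic\sigma_1)^2e^{4ihs\sigma_1}$ and $P\to R(s)\sigma_1$ with a real polynomial $R$. Hence $-\det P=R^2$, and $R\,\Pi$ is a nonzero multiple of
$$(s\cos2hs-c\sin2hs)(s\sin2hs+c\cos2hs).$$
This function has a simple zero at $s=ik$, where $k\tanh2hk=c$ and $k>c$. Since the zeros of $\Pi$ are real, $ik$ is a simple root of $R$.

We claim that $Q=P(\cdot,ik)$ vanishes identically. Otherwise it vanishes nowhere. Since $\frac12\tr P^2=R^2$ has a double root at $ik$, the matrix $Q$ is nilpotent and $\tr(Q\,\partial_sP)=0$ there. Let $Q_0$ be a limit point of $Q/|Q|$ along $y=h$ as $x\to-\infty$. It is nilpotent and nonzero, and $\tr(Q_0\sigma_1)=0$. Its kernel is therefore an eigenline of $\sigma_1$, spanned by $(1,\pm1)^t$. Since $P^*(ik)=\sigma_3\overline Q\sigma_3$, equation (\ref{refl}) gives
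$$(k+c\sigma_1)\,Q_0=\sigma_3\overline{Q_0}\sigma_3\,(k+c\sigma_1).$$
Thus the invertible matrix $k+c\sigma_1$ maps $(1,\pm1)^t$ to a multiple of $(1,\mp1)^t$. This is false, and the claim follows.

As $P$ also vanishes at $-ik$ and at $0$, the quotient $P/(s(s^2+k^2))$ solves (\ref{lax}) and has degree $2$. Comparing coefficients gives $\kappa''+\frac12\kappa^3=m^2\kappa$, where $R=s(s^2+k^2)(s^2-m^2/4)$ and so $m^2$ is real. The decay then yields $\kappa'^2=m^2\kappa^2-\frac14\kappa^4$. If $m=0$, then $\kappa=\pm2i/(\zeta-\zeta_0)$ and $\omega$ is unbounded. Otherwise $\kappa=2m\sech m(\zeta-\zeta_0)$ with $\zeta_0\in\C$, and the decay forces $m$ to be real, say $m>0$. Hence, after a translation,
$$e^{\omega}=\left|\frac{1+W}{1-W}\right|^2,\qquad W=e^{m\zeta+i\alpha},\qquad\alpha\in\R .$$
This is regular on $S$ exactly when $W$ is nowhere real there. Replacing $\omega$ by $-\omega$ if necessary, we thus have $0<\alpha-mh<\alpha+mh<\pi$. One computes
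$$\omega_y=-4m\,\frac{1+|W|^2}{|1-W^2|^2}\,\Im W,\qquad\sinh\omega=4\,\frac{1+|W|^2}{|1-W^2|^2}\,\Re W .$$
So (\ref{bc}) is equivalent to $\cot(\alpha\pm mh)=\mp m/2c$, that is, to $\alpha=\pi/2$ and $m\cot mh=2c$. The last equation has a solution with $0<mh<\pi/2$ if and only if $2ch<1$, and the solution is unique.

The middle streamline is Euler's elastic loop $z(x)=x-\frac2m\tanh mx+\frac{2i}m\sech mx$. It satisfies $z(x)=z(-x)$ at the positive solution of $mx=2\tanh mx$.
\end{proof}

\subsection{Explicit waves of genus two}

We construct these waves directly, by Nakamura's method for bilinear equations \cite{N}. For real $a,b$ and $r>0$ with $a^2,b^2<\min(r,1/r)$, consider the theta series
$$\tau(Z)=\sum_{n\in\Z^2}a^{n_1^2}(ib)^{n_2^2}\,r^{n_1n_2}\,e^{i\,n\cdot Z},\qquad Z\in\C^2,$$
where $0^0=1$. For $k,\xi\in\R^2$ put
\begin{equation}\label{ansatz}
z'=\left(\frac fg\right)^2,\qquad f=\tau(k\zeta+\xi),\qquad g=\tau\big(k\zeta+\xi+(\pi,\pi)\big).
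\end{equation}
For $p\in\{0,1\}^2$ define the real function
$$\Theta_p(y)=\sum_{j\in p+2\Z^2}(-1)^{p_2(j_2-1)/2}\,a^{(j_1^2-p_1)/2}\,b^{(j_2^2-p_2)/2}\,r^{(j_1j_2+p_1p_2)/2}\,e^{-y\,k\cdot j}.$$
It is analytic in $a^2,b^2,r,k$, and the substitution $j\mapsto-j$ shows that $\Theta_p(-y)=(-1)^{p_2}\Theta_p(y)$.

\begin{Pro}\label{closing}
Suppose that $\tau(k\zeta+\xi)\ne0$ for all $\zeta\in S$ and $\xi\in\R^2$, and that there is a real $\mu$ with
\begin{equation}\label{four}
\Theta_p'(h)=\left(\mu-(-1)^{p_1+p_2}c\right)\Theta_p(h)\qquad\text{for all } p\in\{0,1\}^2 .
\end{equation}
Then (\ref{ansatz}) defines a wave for every $\xi\in\R^2$.
\end{Pro}

\begin{proof}
By compactness, $\omega=\log|f|^2-\log|g|^2$ is bounded. In the double series for $f\bar f$, with indices $n$ and $n'$, put $m=n-n'$ and $j=n+n'$. This gives
$$|f|^2=\sum_{m}F_m(y)e^{im\cdot(kx+\xi)},\qquad|g|^2=\sum_m(-1)^{m_1+m_2}F_m(y)e^{im\cdot(kx+\xi)},$$
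where
$$F_m(y)=\sum_{j\in m+2\Z^2}i^{\,j_2m_2}\,a^{(j_1^2+m_1^2)/2}\,b^{(j_2^2+m_2^2)/2}\,r^{(j_1j_2+m_1m_2)/2}\,e^{-y\,k\cdot j}.$$
If $m\equiv p$ modulo $2$, then $F_m$ is a constant multiple of $\Theta_p$. By (\ref{four}) and the parity of $\Theta_p$, we obtain on $y=\pm h$
$$\pm\partial_y|f|^2=\mu|f|^2-c|g|^2,\qquad\pm\partial_y|g|^2=\mu|g|^2-c|f|^2 .$$
Therefore $\pm\omega_y=c\left(|f/g|^2-|g/f|^2\right)=2c\sinh\omega$.
\end{proof}

\begin{The}\label{theta}
Let $2ch>1$. For small $(a,b)$ the equations (\ref{four}) have a solution $(\mu,k_1,k_2,r)$ which is analytic in $(a^2,b^2)$ and at $a=b=0$ is given by
\begin{equation}\label{origin}
\mu=c,\qquad k_1\tanh k_1h=k_2\coth k_2h=2c,\qquad r=\left(\frac{k_1-k_2}{k_1+k_2}\right)^2,
\end{equation}
with $k_1,k_2>0$. For every $\xi$, formula (\ref{ansatz}) then defines an embedded wave whose free surfaces are graphs. Conversely, every wave with sufficiently small $\sup|\omega|$ is of this form.
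\end{The}

\begin{Rem}
For $b=0$ and for $a=0$ the series reduces to a Jacobi theta function, and one recovers the symmetric and the antisymmetric waves of \cite{K}.
\end{Rem}

\begin{proof}
At $a=b=0$ we have $\Theta_{00}=1$, $\Theta_{10}=2\cosh k_1y$, $\Theta_{01}=-2\sinh k_2y$ and
$$\Theta_{11}=2\sinh(k_1-k_2)y-2r\sinh(k_1+k_2)y .$$
The first three equations give the values of $\mu,k_1,k_2$ in (\ref{origin}). The number $k_2$ exists because $2ch>1$, and $k_1>2c>k_2$. The fourth equation is $\Theta_{11}'(h)=0$. Since $\tanh k_1h\,\tanh k_2h=k_2/k_1$, it gives the stated value of $r$. The Jacobian of the four equations with respect to $(\mu,k_1,k_2,r)$ is triangular with nonzero diagonal, so the implicit function theorem applies.

For small $(a,b)$ the functions $f$ and $g$ are uniformly close to $1$. Hence Proposition \ref{closing} applies, and $\Re z'>0$ on the convex set $S$. Thus $z$ is injective and the streamlines are graphs.

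For the converse, let $\eta_n$ be the orthonormal eigenfunctions of
$$-\eta''=\Lambda\eta\quad\text{on }[-h,h],\qquad\pm\eta'(\pm h)=2c\,\eta(\pm h).$$
With $k_1,k_2$ as in (\ref{origin}), the first two are multiples of $\cosh k_1y$ and $\sinh k_2y$, and $\Lambda_n=-k_n^2$ for $n=1,2$. The other eigenvalues are positive and comparable to $n^2$, and the $\eta_n$ are uniformly bounded. To a wave we assign the four numbers $\int\omega\eta_n\,dy$ and $\int\omega_x\eta_n\,dy$ at $x=0$, for $n=1,2$. The waves (\ref{ansatz}) depend analytically on $X=(ae^{i\xi_1},be^{i\xi_2})\in\C^2=\R^4$, with linear part
$$8\cosh(k_1y)\,\Re\left(X_1e^{ik_1x}\right)+8\sinh(k_2y)\,\Im\left(X_2e^{ik_2x}\right).$$
They therefore realize all small values of the four numbers. For a small wave these numbers are small, by the Schauder estimates. It remains to show that two waves bounded by a small $\varepsilon$ agree if their four numbers do. This is the usual argument for center manifolds, compare \cite{Ki}.

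Let $\psi$ be the difference of the two waves and $\psi_n(x)=\int\psi\eta_n\,dy$. We use the supremum norm with weight $e^{-t|x|}$, where $0<t<\sqrt{\Lambda_3}$. On the boundary $|\pm\psi_y-2c\psi|\le C\varepsilon^2|\psi|$, so integration by parts gives
$$\|\psi_n''-\Lambda_n\psi_n\|\le C\varepsilon^2\|\psi\| .$$
For $n=1,2$ we integrate from the zero initial data at $x=0$. For $n\ge3$ we use the Green's function $e^{-\sqrt{\Lambda_n}|x|}/(2\sqrt{\Lambda_n})$, as $\psi_n$ is bounded. In both cases $\|\psi_n\|\le C\varepsilon^2n^{-2}\|\psi\|$. Summing over $n$ gives $\|\psi\|\le C\varepsilon^2\|\psi\|$, and so $\psi=0$.
\end{proof}

\subsection{Periodicity and symmetries}

By a symmetry of an embedded wave we mean an isometry of the plane which preserves the fluid region $z(S)$.

\begin{Cor}\label{quasi}
For every Weber number $2ch>1$ there are embedded waves of both of the following kinds arbitrarily close to the uniform flow:
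\begin{itemize}
\item waves whose speed and angle are quasi-periodic, but not periodic, in $x$;
\item periodic waves whose only symmetries are translations.
\end{itemize}
\end{Cor}

\begin{proof}
We first show that $k_1/k_2$ is not constant in the family of Theorem \ref{theta}. Let $b=0$ and $L_p=\Theta_p'(h)/\Theta_p(h)$, so that $L_{10}=L_{01}=L_{00}+2c$. With $\ell=4k_1\sinh2k_1h$ we have, up to terms of order $a^4$,
$$L_{00}=\ell a^2,\qquad L_{10}=k_1\tanh k_1h,\qquad L_{01}=k_2\coth k_2h+a^2V'(h),$$
where $V(y)=(r+r^{-1})\cosh2k_1y+(r-r^{-1})\sinh2k_1y\,\coth k_2y$. At the values (\ref{origin}) one finds
$$V'(h)=\frac{\sinh2k_1h}{k_2}\left(r(k_1+k_2)^2-r^{-1}(k_1-k_2)^2\right)=-\ell .$$
Differentiating at $a=0$ gives
$$\frac{d\log k_1}{d(a^2)}=\frac{\ell}{2c+h(k_1^2-4c^2)}<\frac{2\ell}{2c+h(k_2^2-4c^2)}=\frac{d\log k_2}{d(a^2)} .$$
Here both denominators are positive, because $k\tanh kh$ and $k\coth kh$ have positive derivatives. The analytic function $k_1/k_2$ is thus not constant. At points with $ab\ne0$ arbitrarily near the origin it takes irrational values, and also values which are quotients of two odd integers.

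Fix small $a,b\ne0$ and write $\omega_\xi$ for the wave (\ref{ansatz}). On the real axis, changing the sign of $b$ conjugates $\Phi=2\log(f/g)$, and changing the signs of both $a$ and $b$ replaces $\Phi$ by $-\Phi$. Therefore
\begin{equation*}
\begin{split}
\Re\Phi(x)&=8a\left(\cos(k_1x+\xi_1)+O(a^2+b^2)\right),\\
\Im\Phi(x)&=8b\left(\cos(k_2x+\xi_2)+O(a^2+b^2)\right),
\end{split}
\end{equation*}
together with derivatives in $x$ and $\xi$. After rescaling its four real components, the map $\xi\mapsto(\Phi'(0),\Phi''(0))$ is $C^1$-close to the standard embedding of the torus $\R^2/2\pi\Z^2$ in $\R^4$. Hence $\omega_\xi$ determines $\xi$ modulo $2\pi\Z^2$.

A symmetry induces a conformal or anticonformal homeomorphism $(x,y)\mapsto(x_0\pm x,\pm y)$ of $S$ which preserves $\omega$. By the definition of $\tau$,
\begin{gather*}
\omega_\xi(x+x_0,y)=\omega_{\xi+kx_0}(x,y),\qquad\omega_\xi(-x,-y)=\omega_{-\xi}(x,y),\\
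\omega_\xi(x,-y)=\omega_{\xi+(0,\pi)}(x,y).
\end{gather*}
The wave is thus periodic exactly when $k_1/k_2$ is rational, which proves the first claim. A symmetry which reverses $x$ requires $2\xi\in\R k+\Z(2\pi,0)+\Z(0,\pi)$, and this fails for almost every $\xi$. A symmetry which reverses only $y$ requires $kx_0\in(0,\pi)+2\pi\Z^2$. This is impossible if $k_1/k_2$ is a quotient of odd integers. The remaining symmetries correspond to periods of $z'$, so they are translations.
\end{proof}

\begin{Rem}
The order of (\ref{ode}) cannot be lowered to that of the equation of constrained elastic curves. The solutions of the latter are elliptic functions, or rational functions of $\zeta$ or of an exponential. If such a function is bounded on $S$, it has a real period or a limit as $x\to\infty$. For the quasi-periodic waves above, $\kappa$ has neither.
\end{Rem}

\begin{Rem}
Since $k_1/k_2$ has nonzero derivative with respect to $a^2$, its level sets near the origin are graphs of $a^2$ over $b^2$. The rational levels give branches of periodic waves which bifurcate from a dense set of small symmetric Kinnersley waves. These are exact examples of the kind of bifurcation found numerically in \cite{BV}.
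\end{Rem}

\end{document}
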